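# Tensor models with continuum limits of every dimension, irrational scaling, and undecidable 1/N expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that invariant tensor models of any fixed rank $D\ge3$ simulate a general class of gluing problems exactly at leading order in $N$. For every $d\ge2$ this gives a single bubble whose dominant graphs converge, in the Gromov–Hausdorff sense, to a random $d$-dimensional torus. The planar limit of every single-trace multi-matrix model, and the subgroup count of every finitely presented group, occur already in rank 3. There is a bubble with irrational optimal scaling exponent, which therefore has no non-trivial large $N$ limit. Whether a one-bubble model has a $1/N$ expansion is undecidable.

## 1. Introduction

### The problem

Fix $D\ge3$. A *bubble* is a finite connected bipartite $D$-regular graph whose edges are properly colored by $1,\dots,D$. A *Feynman graph* $G$ consists of $n$ labelled copies of bubbles and a perfect matching of their white vertices to their black vertices by edges of color $0$. It is dual to a $D$-dimensional colored triangulation. A *face* is a cycle alternating the colors $0$ and $i$ for some $i$, and $F(G)$ is the number of faces.

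A bubble $B$ defines an invariant polynomial $B(T)$ of a standard complex Gaussian tensor $T\in(\mathbb C^N)^{\otimes D}$. As formal series,
$$\log \mathbb E\exp\Big(\sum_t g_tN^{-a_t}B_t(T)\Big)=\sum_{G\text{ connected}}\frac{N^{\delta(G)}}{n!}\prod_t g_t^{n_t},\qquad \delta(G)=F(G)-\sum_t a_tn_t,$$
where $n_t$ counts the copies of $B_t$. Following [B16], the model *has a $1/N$ expansion* if $\delta$ is bounded above on connected graphs. It has a *non-trivial large $N$ limit* if infinitely many of them attain the maximum.

For one bubble $B$, let $F_B(n)$ be the maximum of $F$ over connected graphs on $n$ copies. The maximizers are called *dominant*. Exchanging the ends of two $0$-edges taken in two different graphs joins the graphs and loses exactly $D$ faces. So $F_B(n)-D$ is superadditive, and
$$a(B):=\lim_n \frac{F_B(n)}n=\sup_n\frac{F_B(n)-D}{n}.$$
The model $(B,a)$ has a $1/N$ expansion if and only if $a\ge a(B)$.

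The program of Bonzom, Lionni and Rivasseau [BLR], continued in [B16, L, B22], raises three questions:

1. Can dominant graphs have a new, higher-dimensional continuum limit?
2. Does every bubble have a scaling with a non-trivial large $N$ limit?
3. How can the admissible scalings be determined from the bubble?

### Previous results

Melonic bubbles give branched polymers [BGRR, GR]. In even rank one also finds planar maps and an intermediate "baby universe" phase [BDR, B16]. In rank 3, the bubble $K_{3,3}$ [BLR] and all planar bubbles [B18] give tree-like families. Question 1 is stated as open in [L], and [B22] reports that only previously known universality classes have been found. I know of no later example that goes beyond them.

Ferrari, Rivasseau and Valette [FRV] give an admissible scaling for every bubble, optimal for maximally single-trace ones. Gurau, Joos and Sudakov [GJS] showed that a large random bubble gains more faces by pairing with its mirror image than with itself, so large $N$ factorization fails. Small examples are in [BK]. That phenomenon is the starting point of our construction.

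### New results

All statements hold for every fixed $D\ge3$.

**Theorem 1 (limits of every dimension).** For each $d\ge2$ there are a bubble $B$, an integer $a$ and a norm on $\mathbb R^d$ with the following properties. First, $F_B(n)=an$ for all $n$. Second, if $G_n$ is a uniform dominant graph on $n$ bubbles, with its graph distance, then
$$n^{-1/d}G_n\longrightarrow \mathbb R^d/\mathcal L$$
in law for the Gromov–Hausdorff topology. Here $\mathcal L$ is a Haar-random lattice of covolume one, and the torus carries the metric induced by the norm. When $D=3$, the same holds for the 1-skeleton of the dual triangulation, possibly with another norm.

**Theorem 2 (groups and matrix models).**

(i) For every finitely presented group $\Gamma$ there are a bubble $B$ and an integer $a$ such that $F(G)\le an$ for all connected $G$. The graphs attaining equality are in bijection with the transitive actions of $\Gamma$ on $[n]=\{1,\dots,n\}$.

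(ii) The planar free energy of any formal multi-matrix model with polynomial single-trace interaction is, if non-zero, the leading free energy of a rank-$D$ model with finitely many bubbles.

**Theorem 3 (irrational scaling).** There is a bubble with $a(B)\in\mathbb Z+\sqrt5$. For no real $a$ does $(B,a)$ have a non-trivial large $N$ limit.

**Theorem 4 (undecidability).** No algorithm decides, given a bubble $B$ and an integer $a$, whether $(B,a)$ has a $1/N$ expansion.

So the answer to Question 1 is yes, the answer to Question 2 is no, and Question 3 has no algorithmic solution.

**Scope.** The results concern formal expansions, as in [BLR]. Our bubbles are large, and the triangulations are pseudo-manifolds. In rank 3 this is unavoidable, by [B18]. The limits in Theorem 1 are flat, and we do not claim that they describe quantum gravity. The leading free energies in Theorems 1 and 2 have order $N^0$ or $N^2$, below the usual $N^D$. This is what suppresses tree-like branching.

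## 2. The simulation theorem

A *strand model* has finitely many *flavors* $f=1,\dots,q$, integers $r_f\ge1$, and finitely many tiles, defined as follows.

- A *port* has a flavor $f$, a sign $\pm$, and $r_f$ numbered *slots*. Each slot has one white and one black *terminal*.
- A *tile* is a finite set of ports with a perfect matching of its white terminals to its black terminals by *wires*. The wires must connect all its ports.

A *partial gluing* $X$ of labelled copies of tiles is a set of disjoint pairs of ports with equal flavors and opposite signs. In each pair, every terminal is joined to the terminal of opposite color in the same slot of the partner. Unpaired ports are *free*. A *gluing* has no free port. Let $L(X)$ be the number of closed loops formed by wires and joins. We assume that each tile occurs in some gluing.

Give each tile $t$ a real cost $c_t$. Write $c(X)$ for the total cost of the tiles of $X$, and put
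$$\delta^*=\sup\{L(X)-c(X): X\text{ a connected gluing}\}.$$

**Theorem 5 (simulation).** Suppose $\delta^*\le D$. There are bubbles $B_t$, numbers $\kappa_t$, and an injection $X\mapsto G(X)$ from gluings to Feynman graphs, replacing each tile $t$ by $B_t$, such that for $a_t=\kappa_t+c_t$:

1. $\delta(G(X))=L(X)-c(X)$.
2. Every connected Feynman graph has $\delta(G)\le\delta^*$. If $\delta^*<D$, equality forces $G=G(X)$ for some $X$.

Moreover, for any model with one tile, one can compute from the tile a bubble $B$ and an integer $\kappa$ such that
$$a(B)=\kappa+\sup_{X\text{ connected}}\frac{L(X)-D}{n(X)},\tag{1}$$
where $n(X)$ is the number of tiles.

We will replace each port by a large rigid graph, and show that it never pays to attach this graph to anything but its mirror image.

## 3. Rigid graphs

The *cycle rank* of a graph is the dimension of its space of circulations. An *embedding* is an injective map on vertices that sends edges to edges of the same color. It may exchange black and white.

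**Lemma 6.** There are rational $\theta,\eta\in(0,1)$, depending only on $D$, with the following property. For all $q,r$ and all large $p$, there are bubbles $H_1,\dots,H_q$, each with $2p$ vertices and $r$ marked edges of color 1, such that for each $f$:

(a) $H_f$ has girth greater than 20. Every set $S$ of at most $\theta p$ vertices induces a subgraph of cycle rank at most $|S|/10$.

(b) Any $k$ disjoint $0$-edges added to $H_f$ close at most $5k/4$ faces.

(c) After the deletion of any set of at most $\eta p$ edges, $H_f$ has a component $K$ with at least $(2-\theta)p$ vertices whose only embedding in $H_1\sqcup\dots\sqcup H_q$ is the inclusion.

(d) The marked edges are at mutual distance greater than 20. They lie on distinct $(1,2)$-colored cycles and on distinct $(1,3)$-colored cycles.

*Proof.* In each $H_f$, define the colors by independent uniform bijections $\tau_1,\dots,\tau_D$ from white to black vertices. Any $m$ prescribed colored edges are all present with probability at most $(e/p)^m$.

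The numbers of cycles of lengths at most 20 converge to independent Poisson variables [GJR, §4]. So the girth condition holds with probability bounded away from zero. We show that every other bad event has probability $o(1)$.

*(a)* It suffices to treat connected $S$. Given the girth condition, a connected counterexample has $s>20$ vertices and more than $1.1s-1>1.05s$ edges. If $e^2D\theta\le1$, the expected number of $s$-sets spanning at least $1.05s$ edges is at most
$$(2ep/s)^s(e^2Ds/p)^{1.05s}=\big(C_D(s/p)^{0.05}\big)^s.$$
Choose $\theta$ so that also $C_D\theta^{0.05}\le1/2$. The sum over $s\le\theta p$ is then $o(1)$.

*(b)* Closed faces use disjoint sets of edges of non-zero color, so they are independent cycles. If $2k\le\theta p$, then by (a) there are at most $k+2k/10$ of them.

For larger $k$ we use the argument of [GJS]. The number of cycles of a uniform permutation of $p$ points satisfies $\mathbb E\,p^{\mathrm{cyc}}=\binom{2p-1}{p}\le4^p$. Extend a fixed set of $k$ $0$-edges to a perfect matching. Markov's inequality shows that it closes more than $5k/4$ faces with probability at most $4^{Dp}p^{-5k/4}$. There are at most $2^pp^k$ such sets, so the union bound over $k>\theta p/2$ is $o(1)$.

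*(c), the large component.* Let $\gamma=\min(\theta,1/(200D))$ and $\eta\le\gamma/4$. Suppose that a vertex set of size between $\gamma p$ and $(2-\gamma)p$ has at most $\eta p$ boundary edges. Its white part $A$ satisfies $\gamma p/4\le|A|\le p-\gamma p/4$, and $|\tau_i(A)\triangle\tau_1(A)|\le\eta p$ for $i=2,3$. The probability that such an $A$ exists is at most
$$p\Big(\sum_{j\le\eta p}\tbinom pj\Big)^2\Big/\tbinom p{\lceil\gamma p/4\rceil},$$
which is $o(1)$ for small $\eta$.

So, after deleting at most $\eta p$ edges, no union of components has size in that range. Hence some component $K$ has more than $(2-\gamma)p$ vertices. It misses at most $(\eta+D\gamma)p\le p/100$ edges of $H_f$. Also $H_f$ itself is connected, since a component with fewer than $\gamma p$ vertices would violate (a).

*(c), rigidity.* Let $\psi$ be an embedding of $K$ other than the inclusion. Since $K$ is connected and properly colored, $\psi$ fixes no vertex.

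Condition on colors 1 and 2 in all the graphs. We may assume that each has at most $p/100$ $(1,2)$-cycles. The $(1,2)$-subgraph of $K$ then has at most $p/50$ components. The map $\psi$ is determined by this subgraph and the image of one vertex in each component. This leaves at most $16^p(2qp)^{p/50}$ candidate maps.

Fix a candidate. For each of the at least $0.99p$ edges $\varepsilon$ of color 3 in $K$, the set $\{\varepsilon,\psi(\varepsilon)\}$ must consist of edges of color 3. Each such set meets at most two others, so $m=\lceil p/4\rceil$ of them are disjoint.

There are at most $3^p$ ways to specify the white ends of these $m$ edges $\varepsilon$ and which of them satisfy $\psi(\varepsilon)=\varepsilon$. If $\psi(\varepsilon)=\varepsilon$, then $\psi$ determines the black end, and one edge is prescribed. Otherwise there are at most $p$ choices of black end, and two edges are prescribed. So the candidate succeeds with probability at most $3^p(e^2/p)^m$. The union bound over candidates is $o(1)$.

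*(d)* The permutations $\tau_1^{-1}\tau_2$ and $\tau_1^{-1}\tau_3$ are independent and uniform. With probability $1-o(1)$, the $r$ longest cycles of each have length at least $p/\log p$ [SL]. Breaking ties at random, the supports of their $j$-th longest cycles are independent uniform sets given their sizes. These supports therefore share at least $\sqrt p$ white vertices with probability $1-o(1)$. Choose one vertex from each of the $r$ intersections, greedily and far apart, and mark its edge of color 1. ∎

Take $r=\max r_f$, and keep only $r_f$ of the marks in $H_f$. Let $P_f$ be $H_f$ with its marked edges deleted. The ends of the $j$-th deleted edge are the *terminals of slot $j$*. By (d), $P_f$ is connected. Let $P_f^*$ be $P_f$ with a new vertex $\infty$ joined to all terminals.

**Lemma 7.** If $S\subset V(P_f)$ and $|S|\le\theta p$, then $S\cup\{\infty\}$ induces a subgraph of $P_f^*$ of cycle rank at most $|S|/5$.

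*Proof.* By (a) and (d), any two terminals are at distance at least 20 in $P_f$. So a component of $S$ with $m\ge2$ terminals has at least $10m$ vertices. Adding $\infty$ therefore raises the cycle rank by at most $|S|/10$. Now apply (a). ∎

## 4. Proof of the simulation theorem

### 4.1 Construction

To build $B_t$, replace each port $(f,+)$ of $t$ by $P_f$. Replace each port $(f,-)$ by $P_f$ with black and white exchanged. Turn the wires into edges of color 1. The result is a bubble, and we still call the inserted subgraphs ports.

Each vertex has a *name* in $\bigsqcup_f V(H_f)$. A $0$-edge is a *mirror edge* if its two ends have the same name. It then joins ports of equal flavor and opposite signs. Two ports are *glued* if they are joined by $2p$ mirror edges, and *nearly glued* if they are joined by at least $(2-\theta)p$.

Define $G(X)$ by gluing the ports paired in $X$. A glued pair contains exactly $Dp-r_f$ faces that avoid the wires, one for each edge of $P_f$. The other faces are the loops of $X$. Assertion 1 thus holds with
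$$\kappa_t=\tfrac12\sum_{\text{ports of }t}(Dp-r_f).$$

### 4.2 Repairing a nearly glued pair

The next lemma can be seen as a many-edge version of the unhooking lemma of [BLR]. Here graphs may be disconnected.

**Lemma 8.** Suppose the ports $P,P'$ are nearly glued, but not glued, in $G$. There is a Feynman graph $G'$ on the same bubbles in which they are glued, and all previously glued pairs remain glued, with the following property. For some integers $j,h\ge0$, not both zero, $G'$ has $j$ more components than $G$, and
$$F(G')\ge F(G)+Dj+h/5.$$

*Proof.* Let $W$ be the set of white vertices of $G$. Let $\sigma$ and $\tau_i$ be the bijections from $W$ to the black vertices given by the colors $0$ and $i$. For each name $v$ in $P$, let $w_v$ and $b_v$ be the white and black vertices of that name in $P\cup P'$. We identify $v$ with $w_v$. Put $S=\{v:\sigma(w_v)\ne b_v\}$, so that $1\le|S|\le\theta p$.

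*The repair.* Set $\sigma'(w_v)=b_v$ for $v\in S$. For any other white vertex $x$, start at $\sigma(x)$. As long as the current vertex is some $b_v$ with $v\in S$, move to $\sigma(w_v)$. Let $\sigma'(x)$ be the vertex at which this stops.

The bijection $\sigma'$ defines $G'$ and leaves the other glued pairs intact. The permutation $\pi=\sigma'^{-1}\sigma$ moves every point of $S$ and fixes $w_v$ for $v\notin S$. Each of its cycles contains at most one point outside $S$.

*A linear bound on the change in faces.* For a permutation $\alpha$ of $W$, let $Z(\alpha)\subset\mathbb Q^W$ be the space of vectors with zero sum on each cycle. Its dimension is $\|\alpha\|:=|W|-\mathrm{cyc}(\alpha)$.

If $\langle\pi,\alpha\rangle$ has $k$ orbits, non-negativity of the genus of a hypermap gives
$$\mathrm{cyc}(\pi)+\mathrm{cyc}(\alpha)+\mathrm{cyc}(\pi^{-1}\alpha)\le|W|+2k.$$
Since $\dim(Z(\pi)+Z(\alpha))=|W|-k$, this says
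$$\|\pi^{-1}\alpha\|-\|\alpha\|\ge\|\pi\|-2\dim\big(Z(\pi)\cap Z(\alpha)\big).$$

The faces of color $i$ are the cycles of $\alpha_i=\sigma'^{-1}\tau_i$ in $G'$, and those of $\pi^{-1}\alpha_i$ in $G$. With $V=Z(\pi)$ and $V_i=V\cap Z(\alpha_i)$, we get
$$F(G')-F(G)\ge D\dim V-2\sum_i\dim V_i.\tag{2}$$

*Components.* Let $Z$ be the space of vectors with zero sum on each component of $G'$. Put $U=V\cap Z$, $h=\dim U$ and $j=\dim V-h$. Then $j+h\ge1$, and every $V_i$ lies in $U$.

The space $V+Z$ consists of the vectors with zero sum on each component of $G\cup G'$. All new edges lie within the component of $G$ containing $P\cup P'$, so $G\cup G'$ has the same components as $G$. Therefore $G'$ has $\dim(V+Z)-\dim Z=j$ more components than $G$.

*The support of $U$.* Restriction to $S$ is injective on $V$, by the cycle structure of $\pi$. It maps $U$ onto the space of vectors on $S$ with zero sum on each of the following disjoint blocks:

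- each cycle of $\pi$ contained in $S$;
- for each component of $G'$ not containing $P\cup P'$, the set of points of $S$ whose $\pi$-cycle meets that component, if this set is non-empty.

Let $S'$ be $S$ minus the singleton blocks. Restrictions of vectors in $U$ are supported in $S'$, and $h\ge|S'|/2$.

*Relations among the $V_i$.* Suppose $z_i\in V_i$ and $\sum_i z_i=0$. For each edge $vv'$ of color $i$ in $P$, the pair $\{w_v,w_{v'}\}$ is a cycle of $\alpha_i$. Thus $z_i(v)=-z_i(v')$.

Regard $z_i(v)$ as the flow out of $v$ along its edge of color $i$. If $v$ is a terminal and $i=1$, use the edge to $\infty$. This defines a circulation on the subgraph of $P_f^*$ induced by $S'\cup\{\infty\}$. The circulation determines $(z_i)$, because restriction to $S$ is injective on $V$.

By Lemma 7, the summation map $\bigoplus_i V_i\to U$ has a kernel of dimension at most $|S'|/5\le2h/5$. So $\sum_i\dim V_i\le7h/5$, and (2) gives
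$$F(G')-F(G)\ge Dj+(D-14/5)h\ge Dj+h/5.\qquad∎$$

### 4.3 Ports that are not nearly glued

Put $M_p=\eta p/(12D)-5r/2$.

**Lemma 9.** Suppose every nearly glued pair in $G$ is glued. Let $X$ be the partial gluing formed by these pairs, and let $u$ be its number of free ports. Then
$$\delta(G)\le L(X)-c(X)-M_pu.$$

*Proof.* The $0$-edges at free ports lead to free ports. Form $G^\circ$ from the free ports and these $0$-edges, omitting the wires and restoring the marked edges.

Call a $0$-edge of $G^\circ$ *internal* if both its ends lie in one port, and *external* otherwise. Let $k$ be the number of internal ones. By (b), at most $5k/4$ faces contain no external edge. The external edges cut the other faces into $D(pu-k)$ arcs, with at least two arcs per face. Let $m$ be the number of arcs lying in faces with at least three arcs. Then
$$F(G^\circ)\le\frac{5k}4+\frac{D(pu-k)}2-\frac m6\le\frac{Dpu}2-\frac k4-\frac m6.\tag{3}$$

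Call an edge of non-zero color *matched* if its face is a 4-cycle with two external $0$-edges. At most $2Dk$ edges of non-zero color touch an internal $0$-edge. Any other unmatched edge is an arc by itself. Either its face has at least three arcs, or the only other arc of its face contains an internal $0$-edge. So at most $2Dk+m+Dk$ edges are unmatched.

Suppose some port has at most $\eta p$ unmatched edges. Delete them, and take the component $K$ given by (c). Following the $0$-edges embeds $K$ into another port. By (c), this embedding preserves names. The two ports are then nearly glued, a contradiction.

Hence $3Dk+m\ge\eta pu$, and (3) gives
$$F(G^\circ)\le \frac{Dpu}2-\frac{\eta pu}{12D}.$$

Now count the faces of $G$. Those avoiding the wires number $Dp-r_f$ per glued pair, plus at most $F(G^\circ)$. Those containing a wire are the $L(X)$ loops, plus at most $2ru$ faces using a wire that ends at a free port. Subtracting the $a_t=\kappa_t+c_t$ proves the lemma. ∎

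### 4.4 Conclusion

We first find a constant $C$, independent of $p$, such that
$$L(X)-c(X)\le Cu\tag{4}$$
whenever $X$ has $u$ free ports and each component of $X$ has at least one.

The *charge* of a tile is the vector in $\mathbb Z^q$ that counts its ports of each flavor with their signs. Each tile occurs in a gluing, and a gluing has total charge zero. So the non-negative integer combinations of charges form a group. The charge of $X$ lies in this lattice and has $\ell^1$-norm at most $u$. Expanding its negative in a fixed basis of the lattice shows that $O(u)$ further tiles cancel it.

We can therefore extend $X$ to a gluing by adding $O(u)$ tiles. This gluing has $O(u)$ components, each with $L-c\le D$. This proves (4).

Now let $G$ be a connected Feynman graph. Apply Lemma 8 as long as possible. The process stops, since each step creates a glued pair. Let $G_1,\dots,G_k$ be the components of the result, and let $h$ be the sum of the values of $h$ over the steps. Then
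$$\delta(G)\le\sum_l\delta(G_l)-D(k-1)-h/5.\tag{5}$$

A component without free ports has the form $G(X)$, so $\delta(G_l)\le\delta^*$. A component with $u\ge1$ free ports has $\delta(G_l)\le(C-M_p)u$, by Lemma 9 and (4). This is less than $\delta^*$ if $p$ is large. Thus
$$\delta(G)\le\delta^*-(D-\delta^*)(k-1)-h/5\le\delta^*.$$
If $\delta^*<D$, equality requires $k=1$ and $h=0$, so no repair took place. It also requires that there be no free port. This proves assertion 2.

Finally, suppose there is one tile. Its charge is zero, so $\kappa$ is an integer. Take its cost $c$ to be the supremum in (1), so that $\delta^*\le D$. No further tiles are needed in the proof of (4), which therefore holds with $C=D$.

Once $M_p\ge D$, every $G_l$ has $\delta(G_l)\le D$, and (5) gives $\delta(G)\le D$. Hence $a(B)\le\kappa+c$. The graphs $G(X)$ give the reverse inequality. The condition $M_p\ge D$ does not involve $c$, and (a)–(d) are finite checks. Exhaustive search therefore computes $B$. ∎

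## 5. Tiles from permutation words

Fix finitely many *unknowns* $\xi$, each with a finite set $I_\xi$. An *assignment of size $n$* gives each $\xi$ a value in the symmetric group of $[n]\times I_\xi$. Its *components* are the minimal non-empty sets $Y\subset[n]$ such that each $\xi$ preserves $Y\times I_\xi$.

A *word on a finite set $J$* is a product of factors of two kinds, acting on $[n]\times J$:

- a *constant*, which is a permutation of $J$ acting on the second coordinate;
- an *occurrence* of $\xi^{\pm1}$, which acts on $[n]\times\iota(I_\xi)$ through a specified injection $\iota:I_\xi\to J$ and fixes all other points.

**Lemma 10.** From a finite list of words $w$, one can construct a tile and an integer $c$ with the following properties. Gluings of $n$ tiles correspond bijectively to assignments of size $n$, with the same components, and
$$L=2\sum_w\mathrm{cyc}(w)+cn.$$

*Proof.* Use one flavor for each unknown $\xi$, with one slot for each occurrence of $\xi^{\pm1}$ in the list. The tile has ports $(\xi,i,\pm)$ for $i\in I_\xi$. Pair the port $(\xi,i,+)$ of tile $x$ with the port $(\xi,i',-)$ of tile $x'$ when $\xi(x,i)=(x',i')$.

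Follow a point under the successive factors of $w$, read cyclically. When an occurrence of $\xi$ acts on it, the point departs through that occurrence's slot in a positive port and arrives at the same slot of the partner port. For $\xi^{-1}$ the signs are exchanged.

Between an arrival and the next departure, the point stays in one tile, and its motion does not depend on the assignment. This reversible motion defines a perfect matching from the arrival slots to the departure slots of the tile. Join matched slots by two wires, from the white terminal of each to the black terminal of the other.

A cycle of $w$ that meets an unknown now yields exactly two loops. The other cycles number a constant times $n$.

To connect the tile, note that a word of the form $vv^{-1}$ has a constant number of cycles per tile. For any two ports, one can choose $v$ with two occurrences so that some point arrives through the first port and departs through the second. Append such words to the list. ∎

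## 6. Proofs of Theorems 1 and 2

**Theorem 2(i).** Take one unknown for each generator of $\Gamma$, with $|I_\xi|=1$, and take the relators as words. We have $\mathrm{cyc}(w)\le n$, with equality exactly when $w$ is the identity. For a suitable integer cost, $\delta^*=0$, and the maximizing connected gluings are the transitive actions of $\Gamma$. Apply Theorem 5. ∎

**Theorem 2(ii).** Represent a complex matrix $M_f$ and its adjoint by ports $(f,\pm)$ with one slot, whose terminals are the two matrix indices. A Hermitian matrix is first written as $(M+M^*)/\sqrt2$. A trace of length $\ell$ is then a tile, to which we give the cost $\ell/2-1$. Discard the tiles that occur in no gluing.

Connected gluings are ribbon graphs, and $L-c=2-2\,\mathrm{genus}$. So $\delta^*=2<D$, and Theorem 5 identifies the leading Feynman graphs with the planar ribbon graphs. ∎

For example, take the interaction $\operatorname{Tr}H^3$. The adjacency graph of the bubbles in a leading graph is then a uniform rooted planar cubic map. After rescaling, it converges to the Brownian sphere [CL]. That universality class therefore occurs in odd rank too.

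**Theorem 1.** Apply Theorem 2(i) to $\mathbb Z^d$, presented by commutators. Transitive actions exist for every $n$, so $F_B(n)=an$. Each sublattice $\Lambda$ of index $n$ is the stabilizer of exactly $(n-1)!$ transitive actions on $[n]$.

Let $\widetilde G$ be the infinite periodic graph obtained by gluing bubbles according to the translation action of $\mathbb Z^d$ on itself. Then $G_n$ is distributed as $\widetilde G/\Lambda_n$, where $\Lambda_n$ is a uniform sublattice of index $n$.

The group $\mathbb Z^d$ acts freely on the connected, locally finite graph $\widetilde G$, with finite quotient. Fix a vertex $o$. The function $v\mapsto\operatorname{dist}(o,vo)$ is symmetric, subadditive, and comparable to the Euclidean length of $v$. Hence $|v|_*=\lim_k\operatorname{dist}(o,(kv)o)/k$ extends to a norm on $\mathbb R^d$. Approximating directions by finitely many rational ones gives, for each $\epsilon>0$,
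$$\big|\operatorname{dist}(o,vo)-|v|_*\big|\le\epsilon|v|_*+C_\epsilon.$$

Distances in $\widetilde G/\Lambda$ and in $\mathbb R^d/\Lambda$ are minima over cosets of $\Lambda$. In both spaces, the image of $\mathbb Z^d$ is within bounded distance of every point. So, uniformly in $\Lambda$,
$$d_{GH}(\widetilde G/\Lambda,\ \mathbb R^d/\Lambda)\le\epsilon\operatorname{diam}(\mathbb R^d/\Lambda)+C'_\epsilon.\tag{6}$$

We now use the equidistribution of Hecke points [COU, EO]: the lattice $n^{-1/d}\Lambda_n$ converges in law to the Haar probability measure on $SL_d(\mathbb R)/SL_d(\mathbb Z)$. The cited results treat $SL_d(\mathbb Z)$-orbits of sublattices whose cardinality tends to infinity. This suffices, because orbits of bounded cardinality contain boundedly many of the at least $n^{d-1}$ sublattices of index $n$.

The torus depends continuously on the lattice. So the rescaled tori converge in law, and their diameters are tight. Multiplying (6) by $n^{-1/d}$ proves the convergence of $G_n$.

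Now let $D=3$. The vertices of the dual triangulation are the components of the three-colored subgraphs, and its edges are the bicolored cycles. All these components are finite in $\widetilde G$:

- A $(1,2,3)$-component is a bubble.
- A $(0,2,3)$-component lies in one glued pair.
- For $i=2,3$, a $(0,1,i)$-component without terminals lies in one glued pair. By (d), the $(1,i)$-path that starts at a terminal inside a port ends at the other terminal of the same slot. So a $(0,1,i)$-component with terminals follows a single trajectory of Lemma 10. This trajectory closes, because all our words are trivial in $\mathbb Z^d$.

The 1-skeleton dual to $\widetilde G$ is thus also a connected, locally finite graph with a free $\mathbb Z^d$-action and finite quotient. Its quotient by $\Lambda_n$ is the 1-skeleton dual to $G_n$. The same argument applies to it. ∎

## 7. Proofs of Theorems 3 and 4

### 7.1 Necklaces

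Label the elements of the sets $I_\xi$ and $J$ by letters, including a separator $\#$. The cycles of a permutation $A$ then spell cyclic words, which we call *necklaces*. The *segment* of a point labelled $\#$ is the word read after it, up to but excluding the next $\#$. For a function $\chi$ from words to $[0,1]$, put
$$\Phi(A)=\sum_{x\text{ labelled }\#}\chi(\text{segment of }x).$$

**Lemma 11.** Let $A,A',\beta$ be permutations of one labelled set, with $\beta$ preserving labels. Put $v=\|A^{-1}\beta^{-1}A'\beta\|$. Then $|\Phi(A)-\Phi(A')|\le2v$.

*Proof.* Conjugation by $\beta$ preserves $\Phi$, so we may take $\beta=1$. Then $A$ and $A'$ differ at no more than $2v$ points. The segment of $x$ changes only if they differ at $x$ or at a point of its $A$-segment. These sets of points are disjoint for different $x$. ∎

The following constructions stay within the words of Section 5.

- **Direct sums** $A\oplus A'$, acting on disjoint label sets.
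- **Fixed necklaces.** One copy per tile of a given necklace is a constant. We write it in parentheses, as in $(\#b)$.
- **Substitution.** Let $g$ replace each letter by a non-empty word, and let $g(\xi)$ be the result of applying $g$ to the necklaces of $\xi$. To write this as a word, replace each $i\in I_\xi$ by a chain spelling the image of its label. Rotate every chain by one step, then let $\xi$ act on the first positions of the chains.
- **An arbitrary label-preserving $\beta$.** This is a product of new unknowns, one per letter.

Suppose the words $A$ and $A'$ have label sets with the same number of each letter. We identify these sets, introduce $\beta$, and define $v$ as in Lemma 11. Then $-v$ is the cycle count of a word, minus a constant times $n$.

Both proofs use an unknown $s$ with label set $\{\#,b\}$. Let $\ell$ be the total length of its segments. At most $n$ of its cycles contain a $\#$, and at most $n-\ell$ do not. So
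$$\mathrm{cyc}(s)\le2n-\ell.\tag{7}$$

### 7.2 An irrational exponent

A conservation law will force an irrational frequency, in the spirit of Kari's aperiodic tilings [K]. Put
$$\lambda=\frac{3-\sqrt5}2,\qquad\varphi=\frac1{1-\lambda}=\frac{1+\sqrt5}2,$$
so that $1+\lambda^2=3\lambda$.

Let $\pi$ be a second unknown with label set $\{\#,b\}$. Let $\pi_k$ be its image under the substitution $\#\mapsto\#b^k$, $b\mapsto b$. Define
$$A=\pi_0\oplus\pi_2\oplus(\#b)\oplus(\#b)\oplus(b),\qquad A'=\pi_1\oplus\pi_1\oplus\pi_1\oplus s.$$
Both label sets have four letters $\#$ and seven letters $b$. Put $Q=\mathrm{cyc}(s)-4v$. Lemma 10 gives a tile with $L=2Q+cn$, where $c\in\mathbb Z$.

*Upper bound.* Take $\chi(b^k)=\lambda^k$. Then
$$\Phi(A)=(1+\lambda^2)\Phi(\pi)+2\lambda n,\qquad\Phi(A')=3\lambda\Phi(\pi)+\Phi(s).$$
Lemma 11 gives $\Phi(s)\le2\lambda n+2v$. Since $\lambda^k\ge1-(1-\lambda)k$, we also have $\Phi(s)\ge n-(1-\lambda)\ell$. Together with (7), these give $\mathrm{cyc}(s)\le\varphi(n+2v)$. As $2\varphi<4$, we obtain $Q\le\varphi n$. The inequality is strict, because $Q$ is an integer.

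*Lower bound.* For each $k\ge1$, give $\pi$ exactly $\lfloor(1-\lambda)\lambda^kn\rfloor$ necklaces $(\#b^k)$, and let it fix all remaining points. This uses at most $\lambda\varphi n<n$ letters $b$. Let $s$ fix both points of $\lfloor(1-\lambda)n\rfloor$ tiles and swap the two points of every other tile. Then $\mathrm{cyc}(s)=(2-\lambda)n+O(1)=\varphi n+O(1)$.

Ignoring rounding, the numbers of necklaces $(\#b^k)$, divided by $n$, are as follows.

| | in $A$ | in $A'$ |
|---|---|---|
| $k=0$ | $1-\lambda$ | $1-\lambda$ |
| $k=1$ | $(1-\lambda)\lambda+2$ | $3(1-\lambda)+\lambda$ |
| $k\ge2$ | $(1-\lambda)(\lambda^k+\lambda^{k-2})$ | $3(1-\lambda)\lambda^{k-1}$ |

The two columns agree. Only lengths $O(\log n)$ occur, and the rounding errors involve $O(\log^2n)$ points in total. All other points are fixed letters $b$, and their numbers agree up to the same error. So some $\beta$ gives $v=O(\log^2n)$, and then $Q=\varphi n-O(\log^2n)$.

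Since $Q$ is additive over components, there are connected assignments with $Q/n\to\varphi$. Their sizes tend to infinity, because $\varphi$ is never attained. By (1),
$$a(B)=\kappa+c+2\varphi\in\mathbb Z+\sqrt5.$$

If $a<a(B)$, there is no $1/N$ expansion. If $a>a(B)$, then $\delta\to-\infty$ as $n\to\infty$. If $a=a(B)$, then $\delta=F-an$ determines $n$, by irrationality. In the last two cases, every order in $N$ contains only finitely many graphs. This proves Theorem 3. ∎

### 7.3 Undecidability

By the Novikov–Boone theorem [R, Ch. 12], some finitely presented group $\Gamma$ has an undecidable word problem. Present $\Gamma$ as a semigroup on a finite alphabet $\Sigma$ that contains a letter $e$ for the identity. Take the relations to be a finite symmetric set $R$ of pairs of non-empty words. Two non-empty words are equal in $\Gamma$ exactly when a chain of subword replacements from $R$ joins them.

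Let $\pi$ be an unknown with label set $\{\#\}\sqcup\Sigma\sqcup R$. Let the substitutions $g$ and $h$ fix $\#$ and $\Sigma$, and send each pair in $R$ to its first and second word respectively. Since $R$ is symmetric, $g(\pi)$ and $h(\pi)$ have the same letter counts.

Given a non-empty word $y$ over $\Sigma$, let $\hat s$ be the image of $s$ under $\#\mapsto\#e$, $b\mapsto y$. Define
$$A=g(\pi)\oplus\hat s\oplus\rho,\qquad A'=h(\pi)\oplus(\#ey)\oplus\rho'.$$
Here $\rho$ and $\rho'$ are unknowns whose label sets consist of $m$ copies of each letter of $\Sigma$, where $m$ is the size of the label set of $g(\pi)\oplus\hat s$. The letter counts of $A$ and $A'$ agree. Put $Q=\mathrm{cyc}(s)-2v$.

*If $y\ne1$ in $\Gamma$, then $Q\le n$ for every assignment.* Let $\chi$ be the indicator function of the words equal to 1 in $\Gamma$. Then $\Phi(g(\pi))=\Phi(h(\pi))$, while $(\#ey)$, $\rho$ and $\rho'$ contribute zero. Lemma 11 gives $\Phi(\hat s)\le2v$. Each empty segment of $s$ contributes 1 to $\Phi(\hat s)$, so $\ell\ge n-2v$. Now (7) gives $Q\le n$.

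*If $y=1$ in $\Gamma$, then some connected assignment has $Q\ge n+1$.* Choose a chain of replacements $ey=w_0,w_1,\dots,w_k=e$. There are words $z_i$ over $\Sigma\sqcup R$ with $g(z_i)=w_{i-1}$ and $h(z_i)=w_i$.

For $n$ large, let $\pi$ consist of the necklaces $(\#z_1),\dots,(\#z_k)$ and fixed points. Let $s$ fix both points of one tile and swap the two points of every other tile. Then $\mathrm{cyc}(s)=n+1$.

The necklaces containing $\#$ are the same in $A$ and $A'$. Each has $n$ copies of $(\#w_0)$, one further copy of each $(\#w_i)$ for $1\le i\le k$, and $n-k$ copies of $(\#)$.

Let $E$ and $E'$ be the remaining necklaces of the first two summands of $A$ and $A'$. They have the same letter counts. Let $\rho$ consist of a copy of $E'$ and fixed points, and let $\rho'$ consist of a copy of $E$ and fixed points. Now $A$ and $A'$ have the same necklaces, so some $\beta$ gives $v=0$. Thus $Q=n+1$. By additivity, on some component $Q$ exceeds the size by at least 1.

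*The reduction.* Repeat every word $D$ times in Lemma 10, obtaining $L=2DQ+cn$. Compute $B$ and $\kappa$ by Theorem 5, and set $a=\kappa+c+2D$. By (1),
$$a(B)-a=\sup_{\text{connected}}\frac{2D(Q-n)-D}{n}.$$
This is at most zero if $y\ne1$, and positive if $y=1$. So $(B,a)$ has a $1/N$ expansion if and only if $y\ne1$ in $\Gamma$. This proves Theorem 4. ∎
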